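# Exact string tension, mass gaps and level crossings of a $\mathbb Z_3$ gauge theory with three flavors in 1+1 dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lightest hadrons of QZD, the $\mathbb Z_3$ lattice gauge theory with three degenerate fermion flavors, analytically and with errors bounded independently of the volume. At weak coupling the meson and baryon masses are fixed by a string tension $Zg^2/2$, where $Z$ is an explicit algebraic function of the quark mass $m$ in units of the lattice spacing $a$. It vanishes as $(ma)^{2/3}$, and in a finite box the continuum limit at fixed $g/m$ is free. At strong coupling the singlet meson is a baryon and an antibaryon bound on adjacent sites. These results correct both asymptotic formulas in the literature. We prove that the baryon crosses the octet meson and the singlet meson for every $m>0$. For heavy quarks we locate both crossings and exclude supersymmetry as the cause of the second.

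## I. Introduction

A confining gauge theory turns a few couplings into a spectrum of hadrons, and only rarely can this be followed analytically. The standard examples, the Schwinger [2] and 't Hooft [3] models, are in 1+1 dimensions. A simple model which also has baryons is QZD [4], in which three flavors couple to a $\mathbb Z_3$ gauge field and one quark of each flavor forms a neutral fermion.

Florio, Weichselbaum, Valgushev and Pisarski [1] computed its spectrum with tensor networks on open chains. At weak coupling they found binding energies proportional to $g^{4/3}$, and proposed the meson mass

$$2m\left[1+0.40431\,(g/2m)^{4/3}\right].\tag{1}$$

At strong coupling they gave the baryon mass as $3m+3/(4a^3g^2)$, and described the singlet meson as a baryon and an antibaryon far apart. In between they observed that the baryon crosses the octet meson and then the singlet meson. They raised supersymmetry as a possible reason for the second crossing. To our knowledge these remain the best results on this spectrum.

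The $g^{4/3}$ law has well-known precedents. McCoy and Wu explained it for the Ising model in a weak field [5], where the tension is proportional to the spontaneous magnetization, also on the lattice [6]. Rutkevich extended the argument to baryons in the Potts model [7]. Strong coupling expansions for Hamiltonian gauge theories go back to Ref. [8].

In this paper we find the exact weak coupling coefficient for QZD at every value of $ma$, for the baryon as well as the mesons. We then treat the continuum limit, strong coupling, and the two crossings. Our tools are the half-chain spectrum of free fermions found by Eisler [9], and quasi-adiabatic continuation [10–12]. The main text states the results, and the appendices prove them.

## II. QZD on a ring

We use the Hamiltonian of Ref. [1], placed on a ring with an even number $L$ of sites so that all masses are bulk masses. Up to a constant,

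$$H=K+m\mathcal N+\lambda\ell,\qquad K=-it\sum_x\left(U_x^\dagger\,\chi_x^\dagger\!\cdot\!\chi_{x+1}-\text{h.c.}\right),\tag{2}$$

with $t=1/2a$, $\lambda=ag^2/2$, $m>0$, and

$$\mathcal N=\sum_{x\ \rm odd}n_x+\sum_{x\ \rm even}(3-n_x),\qquad \ell=\sum_xE_x^2 .$$

Here $n_x=\chi_x^\dagger\cdot\chi_x$ is summed over flavors. The field $E_x\in\{0,\pm1\}$ lives on the link $(x,x+1)$, and $U_x^\dagger$ raises it by one modulo 3. Gauss's law is $E_x-E_{x-1}\equiv n_x \pmod 3$.

Thus $\mathcal N$ counts quarks (particles on odd sites) and antiquarks (holes on even sites), and $\ell$ counts links with flux. The three physical states with $\mathcal N=0$ have uniform flux $k=0,\pm1$, and are denoted $|k\rangle$. All other physical states have $\mathcal N\ge2$.

### Symmetries

The net quark number $N$ and flavor SU(3) are conserved. We measure energies from the lowest singlet with $N=0$, and define three masses:

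- $M_1$, the next singlet with $N=0$;
- $M_8$, the lowest octet with $N=0$;
- $M_B$, the lowest singlet with $N=3$.

Unless stated otherwise, results hold for all $L\ge L_0$, where $L_0$ may depend on the couplings. Constants in error terms never depend on $L$.

## III. Results

### A. Weak coupling regime

Let $z_n$ be the bottom of the spectrum of $\frac12\sum_{i=1}^np_i^2+x_{\max}-x_{\min}$ on $\mathbb R^n$. Then $-z_2=-1.01879\ldots$ is the first zero of $\mathrm{Ai}'$, and $1.681<z_3<1.691$.

**Theorem 1.** *At fixed $m$ and $a$, as $g\to0$,*

$$M_1,\ M_8=2m+z_2\left(\frac{\sigma^2}{m}\right)^{1/3}+O(g^2),\qquad M_B=3m+z_3\left(\frac{\sigma^2}{m}\right)^{1/3}+O(g^2).\tag{3}$$

*The string tension is $\sigma=Zg^2/2$, with*

$$\boxed{\,Z=\frac{(1-\rho)(4+5\rho)}{2(2+\rho)(1+2\rho)},\qquad (ma)^2=\frac{(1-\rho)^3(1+\rho)}{\rho\,(2+\rho)^3},\qquad 0<\rho<1.\,}\tag{4}$$

The second relation is monotonic and fixes $\rho$ uniquely. The theorem is proved in Apps. B and C.

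In the notation of Eq. (1), the exact coefficient is $2^{-1/3}z_2Z^{2/3}$ in place of $0.40431$. It equals $0.260$ at $ma=1/16$ and $0.350$ at $ma=1/8$, two of the masses used in Ref. [1]. It agrees with Eq. (1) only at $ma\approx0.18$. The limiting forms are

$$Z\simeq1-\frac{9}{32(ma)^2}\quad(ma\gg1),\qquad Z\simeq3\left(\frac{ma}{4}\right)^{2/3}\quad(ma\ll1).\tag{5}$$

The factor $Z$ arises because $E^2=\frac23[1-\cos(2\pi E/3)]$ is periodic, so vacuum fluctuations of the charge wash out the cost of flux. The exponent is special to three flavors. For light quarks, Poisson summation of the charge distribution in App. C shows that each flavor contributes to $\langle e^{2\pi iE/3}\rangle$ on an odd link a factor

$$e^{i\pi/6}(ma/4)^{1/9}+e^{-i\pi/3}(ma/4)^{4/9}+\dots$$

The cube of the leading term is imaginary and drops out of the cosine. The cross term gives the $(ma)^{2/3}$ of Eq. (5).

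### B. Continuum limit

Equation (5) suggests that confinement is lost if $g$ is held fixed as $a\to0$. In a finite box this is true at any coupling (App. D).

**Theorem 2.** *Fix $m$, $g$ and the circumference $R=La$. As $a\to0$, the difference between any given excitation energy of $H$ and its value at $g=0$ tends to zero.*

Unlike in the Schwinger model, $g/m$ therefore does not label an interacting continuum theory. The weak coupling expansion parameter for $ma\ll1$ is instead $\sigma/m^2\propto(g/m)^2(ma)^{2/3}$.

### C. Strong coupling regime

**Theorem 3.** *At fixed $m$ and $a$, as $g\to\infty$,*

$$M_B=3m+\frac{3}{a^3g^2}+O(g^{-4}),\qquad M_1=6m+\frac{3}{a^3g^2}+O(g^{-4}),$$

$$M_8=\frac{ag^2}{2}+3m-\sqrt{m^2+t^2}+O(g^{-2}).\tag{6}$$

The proof is in App. E. The shift of the baryon mass is four times that of Ref. [1], because a virtual hop costs $ag^2/2$ and a baryon blocks hops on two links.

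The singlet meson is bound, by $2M_B-M_1\simeq3/(a^3g^2)$. A separated baryon and antibaryon lose the virtual hops on four links, while an adjacent pair loses them on only two. As $g\to\infty$ the meson therefore shrinks to a single link.

### D. Level crossings

**Theorem 4.** *(a) For every $m>0$ there is an interval $0<g_-<g_+<\infty$, independent of $L$, in which both $M_8-M_B$ and $M_1-M_B$ change sign.*

*(b) For sufficiently large $ma$, all zeros of these two differences lie, respectively, at*

$$g_8^2=\frac{2m}{a}\left[1+\frac{3}{8(ma)^2}+O\big((ma)^{-3}\big)\right],\qquad g_1^2=\frac{2m}{a}\left[1+\frac{1}{2(ma)^2}+O\big((ma)^{-3}\big)\right].\tag{7}$$

*In particular $g_8<g_1$.*

*(c) For such $ma$ the theory at $g_1$ is not supersymmetric: the bosonic and fermionic excited states cannot be paired at equal energies.*

Part (a) follows from the earlier theorems. Choose $g_-$ so small that both differences are negative by Theorem 1, and $g_+$ so large that both are positive by Theorem 3. At each $L$ the masses are continuous in $g$.

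Parts (b) and (c) are proved in App. F. The degeneracy at $g_1$ holds only at the bottom of the meson band, which is much wider than the baryon band.

### E. Edge states vs. bulk excitations

The proof of Theorem 3 also applies to the open chains of Ref. [1], with no flux at the ends. There a baryon on the first site blocks only one link, and so does a baryon–antibaryon pair on the first two sites. The lowest masses are then

$$3m+\frac{3}{2a^3g^2},\qquad 6m+\frac{3}{2a^3g^2},$$

up to $O(g^{-4})$. At strong coupling an open chain of any length therefore measures edge states, whose shifts are half those in the bulk.

## IV. Summary and Outlook

We have obtained the leading masses of QZD at weak and strong coupling for every quark mass, including a closed form for the string tension. We have also shown that both level crossings always occur, and located them for heavy quarks.

For light quarks we have not located the crossings or proved their order. The error in Theorem 1 is also not shown to be uniform as $ma\to0$.

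We end with two conjectures, based on bosonization and not proved here. First, $2/3$ is the dimension of the fundamental field of the $\mathrm{SU}(3)_1$ Wess–Zumino–Witten model. We expect an interacting continuum limit at fixed $g^2a^{2/3}$, in which this field gaps the flavor sector. For small $m$ the remaining sine-Gordon theory would give $M_1/M_B\to2\sin(\pi/10)$, as in one-flavor QCD$_2$ [13].

Second, we expect that as $m\to0$ the singlet crossing approaches a Kosterlitz–Thouless point of the massless lattice theory. There the baryon, antibaryon and singlet meson would form a triplet of an emergent SU(2), like the soliton, antisoliton and first breather of a dimerized spin chain [14].

## Appendix A: Comparing spectra

This appendix adapts standard gap stability arguments [12] to a system with false vacua. All operators are gauge invariant, even in the fermions, and commute with $N$ and SU(3). Inequalities refer to physical states. Write $\mathcal X=\mathcal N+\ell$.

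A family of Hermitian operators $A_x$ has *size* $\delta$ if $\|A_x\|\le\delta F(0)$ and, for every $r$, $A_x$ lies within $\delta F(r)$ of an operator supported within distance $r$ of $x$. The function $F$ decays faster than any power, and depends neither on $L$ nor on the expansion parameter.

We use two consequences of the Lieb–Robinson bounds [10,11]. Up to a change of $F$, size is preserved by:

- conjugation with a unit-time flow whose generator has size $O(1)$;
- averaging, with a Schwartz function, over the time evolution of a Hamiltonian made of arbitrary on-site terms and exponentially localized terms of size $O(1)$.

By Duhamel's formula, changing the generator or Hamiltonian by terms of size $\delta'$ changes the result by terms of size $O(\delta\delta')$.

**Lemma 1.** *Let $A_x$ have size $\delta$. (a) If $A_x|0\rangle=0$ for all $x$, then $\pm\sum_xA_x\le C\delta\,\mathcal X$. (b) If $A_x|k\rangle=0$ for all $x$ and all three $k$, then $\pm\sum_xA_x\le C\delta\,\mathcal N$.*

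*Proof.* Fix $x$. Let $A^{(r)}$ approximate $A_x$ on the interval $I_r$ of radius $r$. Let $\Pi_r$ project onto the restrictions to $I_r$ of the one or three product states that $A_x$ annihilates. Then $\|A^{(r)}\Pi_r\|\le\sqrt3\,\delta F(r)$, so

$$\tilde A^{(r)}=(1-\Pi_r)A^{(r)}(1-\Pi_r)$$

is within $C\delta F(r)$ of $A_x$. Since $\Pi_r\le\Pi_{r-1}$, the difference $\tilde A^{(r)}-\tilde A^{(r-1)}$ is annihilated by $\Pi_r$. It therefore lies between $\pm C\delta F(r-1)(1-\Pi_r)$.

In case (a), $1-\Pi_r$ is at most the part of $\mathcal X$ in $I_r$. In case (b) it is at most the part of $\mathcal N$ in $I_r$, because the flux is constant on an interval without charges. Summing over $r$ and $x$ gives the claim, as $\sum_r rF(r)<\infty$. ∎

Now let $H_s=H_*+sV$, $0\le s\le1$, be Hamiltonians of the type above. Assume that $H_*|0\rangle=0$, that $H_*$ has a gap of at least $2\mu$ above $|0\rangle$, and that $V=\sum_xV_x$ has size $\delta$. Choose a real even Schwartz function $\phi$ with unit integral, whose Fourier transform vanishes outside $(-\mu,\mu)$. Define

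$$\mathcal F_s(A)=\int d\tau\,\phi(\tau)\,e^{i\tau H_s}Ae^{-i\tau H_s},\qquad G_s=\int d\tau\,\phi(\tau)\int_0^\tau d\tau'\,e^{i\tau'H_s}Ve^{-i\tau'H_s},$$

and solve $\partial_sY_s=iG_sY_s$ with $Y_0=1$. Since $i[H_s,G_s]=\mathcal F_s(V)-V$,

$$Y_s^\dagger H_sY_s=H_*+\int_0^sds'\sum_xA_x(s')+\text{const},\qquad A_x(s)=Y_s^\dagger\mathcal F_s(V_x)Y_s-c_x(s),\tag{A1}$$

where $c_x$ is chosen so that $\langle0|A_x|0\rangle=0$.

Call $s$ *admissible* if the gap of $H_{s'}$ is at least $\mu$ for all $s'\le s$. For such $s$, $Y_s|0\rangle$ is the ground state of $H_s$ [10]. The filter $\mathcal F_s$ removes all matrix elements across the gap, so $A_x(s)|0\rangle=0$.

**Lemma 2.** *Suppose that $\pm\sum_xA_x(s)\le\eta H_*$ for all admissible $s$, with $\eta<1/2$. Then in each symmetry sector the ordered excitation energies of $H_*+V$ equal those of $H_*$ up to factors in $[1-\eta,1+\eta]$. If $H_*\ge c\mathcal X$, the hypothesis holds with $\eta=C\delta/c$ for small $\delta$.*

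*Proof.* For admissible $s$, Eq. (A1) places $Y_s^\dagger H_sY_s$, minus its ground state energy, between $(1\mp\eta)H_*$. The gap is then at least $2\mu(1-\eta)>\mu$. By continuity $s=1$ is admissible, and the min–max principle gives the claim. The last statement is Lemma 1(a). ∎

## Appendix B: Weak coupling expansion

**Dressing the quarks.** Let $\mathsf h$ be the one-particle matrix of $K$. Its entries are link operators and commute with one another. It anticommutes with $\gamma^0=(-1)^{x+1}$. The Foldy–Wouthuysen generator [15] $\mathsf b=\frac12\gamma^0\arctan(\mathsf h/m)$ therefore obeys

$$e^{\mathsf b}(\mathsf h+m\gamma^0)e^{-\mathsf b}=\gamma^0\Omega,\qquad\Omega=\sqrt{m^2+\mathsf h^2}.$$

Both $\mathsf b$ and $\Omega$ are analytic near the spectrum of $\mathsf h$, so their kernels decay exponentially. We drop terms that extend around the ring. Their total norm is exponentially small in $L$ and is absorbed in the choice of $L_0$.

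The unitary $\mathcal W=\exp(\sum\chi^\dagger\mathsf b\chi)$ maps $K+m\mathcal N$ to a constant plus an operator $T$. This operator conserves the numbers of quarks and antiquarks separately, and gives each the dispersion $\Omega(p)=\sqrt{m^2+\sin^2(pa)/a^2}$. Hence $T\ge m\mathcal N$ and $T|k\rangle=0$.

For each odd $x$, let $e_x=E_x^2+E_{x+1}^2$ and $D_x=\mathcal We_x\mathcal W^\dagger$. In App. C we show that

$$\langle\pm1|D_x|\pm1\rangle-\langle0|D_x|0\rangle=2Z>0,\tag{B1}$$

with $Z$ as in Eq. (4). Up to a constant, $\mathcal WH\mathcal W^\dagger=H_*+\sum_{x\ \rm odd}V_x$, where

$$H_*=T+\lambda Z\ell,\qquad V_x=\lambda\left[D_x-\langle0|D_x|0\rangle-Ze_x\right].$$

The $V_x$ have size $O(\lambda)$. By Eq. (B1) and locality, $\langle k'|V_x|k\rangle=0$ for all $k,k'$. For $L\ge4m/\lambda Z$ the false vacua lie at $4m$ or above, and $H_*$ has a gap of at least $2m$. We take $\mu=m$.

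**Controlling the remainder.** Let $\mathcal F^T$ be the filter built with $T$ in place of $H_s$. The vector $V_x|k\rangle$ has $\mathcal N\ge2$, hence $T\ge2m$, so $\mathcal F^T(V_x)|k\rangle=0$ for all three $k$.

Both $H_s-T$ and $G_s$ have size $O(\lambda)$. Therefore $A_x(s)-\mathcal F^T(V_x)$ has size $O(\lambda^2)$, and for admissible $s$ it annihilates $|0\rangle$. The two parts of Lemma 1 give

$$\pm\sum_xA_x(s)\le C\lambda\,\mathcal N+C\lambda^2\mathcal X\le C'\lambda H_* ,$$

because $H_*\ge m\mathcal N+\lambda Z\ell$. By Lemma 2, all excitation energies of $H$ equal those of $H_*$ up to a factor $1+O(\lambda)$. In units of $m$, the constants are uniform for $t\le m$.

**The few-body problem.** Since $T\ge m\mathcal N$, at small $g$ the lightest mesons of $H_*$ contain one quark and one antiquark, and the lightest baryon contains three quarks. The flux is nonzero on every link between the outermost particles, because $2\equiv-1 \pmod 3$. As $L\to\infty$ the masses thus tend to the bottom of the spectrum of

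$$h_n=\sum_{i=1}^n\Omega(p_i)+W,\qquad W=\sigma(x_{\max}-x_{\min}),\qquad n=2,3,$$

with each particle on a lattice of spacing $2a$.

This operator does not depend on flavor, so the singlet and octet mesons are degenerate in it. The off-diagonal elements of $\Omega$ are negative. For $n=3$ the bottom is therefore reached on symmetric wave functions, which are flavor singlets. Call the bottom $nm+e$.

For an upper bound, let the same expression act on $L^2(\mathbb R^n)$. It decomposes over shifted copies of the lattice, on which the potentials differ by $O(\sigma)$. Since $\Omega(p)\le m+p^2/2m$, scaling gives

$$e\le z_n(\sigma^2/m)^{1/3}+O(\sigma).$$

For a lower bound, write

$$\tau_i=\Omega(p_i)-m=\beta_i^\dagger\beta_i,\qquad\beta_i=\frac{e^{2ip_ia}-1}{2a\sqrt{\Omega(p_i)+m}},\qquad\tau=\sum_i\tau_i .$$

The kernel of $\beta_i$ decays exponentially and $W$ is Lipschitz, so $\|[\beta_i,W]\|=O(\sigma)$. With $W\ge0$ this gives $\mathrm{Re}\langle\tau W\rangle\ge-C\sigma$ in any state.

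Let $\Phi$ be a normalized, arbitrarily accurate approximate eigenvector at $e$. Then

$$\|\tau\Phi\|^2\le e^2+C\sigma=O(\sigma).$$

Since $\sin^2(p_ia)/2ma^2=\tau_i+\tau_i^2/2m$, the energy of $\Phi$ in the nearest-neighbor lattice Schrödinger operator is at most $e+O(\sigma)$.

Interpolate $\Phi$ multilinearly to $\mathbb R^n$. By convexity, this does not raise the kinetic energy, and raises the potential energy by at most $O(\sigma)$. It lowers the squared norm by $O(\langle\tau\rangle)=O(\sigma^{2/3})$. Hence $e\ge z_n(\sigma^2/m)^{1/3}-O(\sigma)$, which proves Eq. (3).

**The constant $z_3$.** With the center of mass removed, the operator defining $z_3$ is

$$\sum_{i<j}\left[\tfrac23\pi_{ij}^2+\tfrac12|x_i-x_j|\right],\qquad\pi_{ij}=\tfrac12(p_i-p_j).$$

Bounding each term separately, as Hall and Post did [16], gives $z_3\ge3\cdot6^{-1/3}z_2>1.681$. A Gaussian trial function gives $z_3\le\frac92(6\pi)^{-1/3}<1.691$.

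## Appendix C: The string tension

The state $\mathcal W^\dagger|k\rangle$ is the free Dirac sea in a background flux $k$. In it $E_x\equiv k+Q_1+Q_2+Q_3$, where $Q_f$ is the charge of flavor $f$ to the left of the link. The three $Q_f$ are independent. Their distribution follows from the entanglement spectrum, as in Ref. [17].

Let $\kappa=[1+(ma)^2]^{-1/2}$, and let $q=\exp[-\pi\mathbf K(\sqrt{1-\kappa^2})/\mathbf K(\kappa)]$ be its elliptic nome. Eisler [9, Sec. V] showed that the half-chain correlation matrix of the staggered chain has the eigenvalues

$$\left(1+q^{-(4j\pm1)}\right)^{-1},\qquad j\in\mathbb Z,$$

where the sign depends on the parity of the cut.

Thus $Q_f$ is a sum of independent two-valued variables. The sign and the integer offset are fixed by continuity from $t=0$, where $Q_f=0$. On an odd link the leading fluctuation is $Q_f=+1$, with probability $(t/2m)^2\simeq q$. The triple product identity then gives

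$$\langle z^{Q_f}\rangle=\prod_{j\ge0}\frac{(1+zq^{4j+1})(1+z^{-1}q^{4j+3})}{(1+q^{4j+1})(1+q^{4j+3})}=\frac1{\psi(q)}\sum_{n\in\mathbb Z}z^nq^{2n^2-n},$$

where $\psi(q)=\sum_{n\in\mathbb Z}q^{2n^2-n}$. On an even link the sign of $Q_f$ is reversed.

Let $w$ be the probability that $Q_1+Q_2+Q_3\equiv0 \pmod 3$. For $k=0$ each link carries flux with probability $1-w$. For $k=\pm1$ this probability, averaged over an odd and an even link, is $1-(1-w)/2$. The difference gives Eq. (B1), with

$$Z=\frac{3w-1}{2}.$$

To compute $w$, write $Q_f=j+d_f$ with $d_1+d_2+d_3=0$. Then

$$\sum_f(2Q_f^2-Q_f)=3(2j^2-j)+4(d_1^2+d_1d_2+d_2^2),$$

and so

$$w=\frac{\psi(q^3)\,\Theta(q^4)}{\psi(q)^3},\qquad\Theta(q)=\sum_{i,j\in\mathbb Z}q^{i^2+ij+j^2}.$$

We now use classical identities for the cubic theta function $\Theta$ [18]. Define $\rho\in(0,1)$ by $1+2\rho=\vartheta_3(q)^2/\vartheta_3(q^3)^2$, with $\vartheta_3(q)=\sum_nq^{n^2}$. Then

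$$\frac{2\psi(q)^3}{\psi(q^3)}=\Theta(q)+\Theta(q^2),\qquad\kappa^2=\frac{\rho(2+\rho)^3}{(1+2\rho)^3},$$

$$\Theta(q):\Theta(q^2):\Theta(q^4)=(1+4\rho+\rho^2):(1+\rho+\rho^2):(1+\rho-\tfrac12\rho^2).$$

These give

$$w=\frac{2+2\rho-\rho^2}{(2+\rho)(1+2\rho)}.$$

Substituting in $Z=(3w-1)/2$ and $(ma)^2=\kappa^{-2}-1$ yields Eq. (4).

As a check, first order perturbation theory in $t/m$ gives $w\simeq1-3(t/2m)^2$, which reproduces the first limit in Eq. (5).

## Appendix D: The limit $a\to0$ at fixed $g$

Write

$$\lambda\ell=\frac{g^2R}{3}-V,\qquad V=\frac{g^2a}{3}\sum_x\cos\frac{2\pi E_x}{3}.$$

The norm of $V$ is at most $g^2R/3$ for every $a$.

At $g=0$ the holonomy $\prod_xU_x$ is conserved. The eigenstates are Slater determinants with one of three twisted boundary conditions. Below any excitation energy $\Lambda$ their number is bounded uniformly in $a$, and each has at most $\Lambda/m$ quasiparticles.

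The operator $e^{2\pi iE_x/3}$ changes the holonomy. In the gauge where the holonomy sits on link $x$, its matrix elements are overlaps of determinants with different twists. These vanish by Anderson's mechanism [19], as follows. If $\Pi$ and $\Pi'$ project onto the occupied modes, the squared overlap is at most $\exp[-\mathrm{tr}\,\Pi(1-\Pi')]$. The trace is the sum of the squared overlaps between occupied modes of the first determinant and empty modes of the second.

As $a\to0$ each term tends to its continuum value. Take a negative energy mode of momentum $p\ll-m$ and a positive energy mode of momentum $p'\gg m$. Their spinors are nearly equal, and $(p'-p)R\in2\pi(\mathbb Z\pm\frac13)$. Their squared overlap is therefore asymptotically $3/[R(p'-p)]^2$, and the sum over $p$ and $p'$ diverges. By Fatou's lemma the trace diverges as $a\to0$. A bounded number of quasiparticles changes it by a bounded amount.

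Thus $V$, restricted to the states below $\Lambda$, tends to zero in norm. Since $V$ is bounded, the states above $\Lambda$ shift any fixed level by $O(1/\Lambda)$. Taking $a\to0$ and then $\Lambda\to\infty$ proves Theorem 2.

## Appendix E: Strong coupling expansion

Split $K=K_0+K_++K_-$ according to the change in $\ell$. The term $K_0$ turns flux $\pm1$ into $\mp1$, and $\pm K_0\le3t\ell$.

We make two local Schrieffer–Wolff transformations [20]. The first has the generator $(K_+-K_-)/\lambda$. The second, of size $O(\lambda^{-2})$, removes the terms of order $1/\lambda$ that change $\ell$. The result is $H_*+V$, where $V$ has size $O(\lambda^{-2})$ and

$$H_*=\lambda\ell+m\mathcal N+K_0+\frac{[K_+,K_-]}{\lambda}+\frac{3t^2L}{\lambda}.$$

The last two terms form a family of size $O(1/\lambda)$ that annihilates $|0\rangle$. By Lemma 1 they lie between $\pm C\mathcal X/\lambda$, so $H_*\ge m\mathcal X/2$ for large $\lambda$. By Lemma 2 the levels of $H$ and $H_*$ agree up to a factor $1+O(\lambda^{-2})$. It remains to diagonalize $H_*$, which conserves $\ell$.

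For $\ell=0$ every site is empty or full, and all states are singlets. A link between a full and an empty site allows three virtual hops, so

$$H_*=m\mathcal N+\frac{3t^2}{\lambda}\,\nu,$$

where $\nu$ counts the links whose ends are equally occupied. On the ring $\nu\ge2$, except in the vacuum and in its translate, which has $\mathcal N=3L$.

The lowest state with $N=3$ has $(\mathcal N,\nu)=(3,2)$. The lowest excited state with $N=0$ has $(\mathcal N,\nu)=(6,2)$, and is an adjacent baryon and antibaryon. A separated pair has $\nu=4$. Since $6t^2/\lambda=3/(a^3g^2)$, this gives $M_B$ and $M_1$. On an open chain the minimum is $\nu=1$, which gives Sec. III E.

An octet requires $\ell\ge1$, and for large $\lambda$ the lowest has $\ell=1$. The ends of the excited link then hold one quark and one antiquark, or two of each, at energies $\lambda+2m$ and $\lambda+4m$. In the octet channel $K_0$ mixes these with amplitude $t$, by creating a pair of the remaining flavor. The lower eigenvalue is $\lambda+3m-\sqrt{m^2+t^2}$, and the other terms add $O(1/\lambda)$. This proves Theorem 3.

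## Appendix F: Heavy quarks

Let $t\ll m$ and $H_c=m\mathcal N+\lambda\ell$.

**Away from $\lambda=m$.** For $\lambda\le cm$, with $c$ small and fixed, App. B applies uniformly in $t$. Placing the quark and antiquark on adjacent sites gives $M_1,M_8\le2m+O(\lambda)+O(t^2/m)$, while $M_B\ge3m-O(\lambda)$.

For $\lambda\ge cm$, apply Lemma 2 with $H_*=H_c$ and $V=K$. Up to factors $1+O(t/m)$,

$$M_B=3m,\qquad M_8=2m+\lambda,\qquad M_1=\min(2m+\lambda,6m).$$

So there are no crossings outside $m/2\le\lambda\le3m/2$.

**Near $\lambda=m$.** In this range, any one or two hops either conserve both $\mathcal N$ and $\ell$, or change $H_c$ by at least $m/2$. Two local Schrieffer–Wolff steps therefore give $H_c+H_2+V$. Here $V$ has size $O(t^3/m^2)$, and $H_2$ is the usual second order effective Hamiltonian.

The local terms of $H_2$ conserve $\mathcal N$ and $\ell$, so after subtracting constants they annihilate $|0\rangle$. Lemmas 1 and 2 then reduce the problem to the lowest blocks of $H_c+H_2$, with errors $O(t^3/m^2)$.

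Put $\Delta=2m+\lambda$. In the vacuum each link contributes $-3t^2/\Delta$. A baryon blocks two links and cannot move at this order. Its $L/2$ states have the energy

$$M_B=3m+\frac{6t^2}{\Delta}.$$

A meson occupies one link. Its energy receives the following contributions.

1. The vacuum term on its own link is removed, giving $3t^2/\Delta$.
2. One flavor is blocked on each neighboring link, giving $2t^2/\Delta$.
3. A second pair on its own link costs only $2m$. The amplitude is $t$ for the octet and $2t$ for the singlet, giving $-t^2/2m$ and $-2t^2/m$.
4. The singlet annihilates with amplitude $\sqrt3\,t$, giving $3t^2/\Delta$.

Both mesons also hop to adjacent links, with an amplitude of modulus $t^2/\Delta$. For the octet, a pair is created on the next link and one of its members annihilates the old quark or antiquark. For the singlet, the path through the vacuum cancels the path through two pairs, except where the latter is Pauli blocked, that is, for equal flavors on adjacent links.

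With a suitable origin for the momentum $\theta$ per link, the bands are

$$E_8(\theta)=\Delta+\frac{(5-2\cos\theta)\,t^2}{\Delta}-\frac{t^2}{2m},\qquad E_1(\theta)=\Delta+\frac{(8-2\cos\theta)\,t^2}{\Delta}-\frac{2t^2}{m}.$$

Equating their minima to $M_B$ gives

$$\lambda_8=m+\frac{3t^2}{2m},\qquad\lambda_1=m+\frac{2t^2}{m},$$

up to $O(t^3/m^2)$. This is Eq. (7).

**Absence of supersymmetry.** At $\lambda_1$, count the excited states with energy below $M_B+Ct^3/m^2$. For large enough $C$ these include $L$ fermions, namely all the baryon and antibaryon states.

The octet band begins about $t^2/2m$ above $M_B$ and does not contribute. The singlet band contributes only for $1-\cos\theta=O(t/m)$, which gives $O(L\sqrt{t/m})$ bosons. For small $t/m$ this is less than $L$.

A supercharge whose square is the Hamiltonian, measured from its ground state, would make the two numbers equal. This completes the proof of Theorem 4.

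## References

[1] A. Florio, A. Weichselbaum, S. Valgushev and R. D. Pisarski, arXiv:2310.18312.

[2] J. Schwinger, Phys. Rev. 128, 2425 (1962); S. Coleman, Ann. Phys. 101, 239 (1976).

[3] G. 't Hooft, Nucl. Phys. B 75, 461 (1974).

[4] R. D. Pisarski, arXiv:2101.05813.

[5] B. M. McCoy and T. T. Wu, Phys. Rev. D 18, 1259 (1978); P. Fonseca and A. Zamolodchikov, arXiv:hep-th/0612304.

[6] S. B. Rutkevich, J. Stat. Phys. 131, 917 (2008).

[7] S. B. Rutkevich, arXiv:1408.1818.

[8] T. Banks, L. Susskind and J. Kogut, Phys. Rev. D 13, 1043 (1976).

[9] V. Eisler, arXiv:2410.16433.

[10] M. B. Hastings and X.-G. Wen, Phys. Rev. B 72, 045141 (2005); S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, Commun. Math. Phys. 309, 835 (2012).

[11] B. Nachtergaele, R. Sims and A. Young, Contemp. Math. 717, 93 (2018); J. Math. Phys. 60, 061101 (2019).

[12] S. Bravyi and M. B. Hastings, Commun. Math. Phys. 307, 609 (2011); S. Michalakis and J. P. Zwolak, Commun. Math. Phys. 322, 277 (2013); M. B. Hastings, J. Math. Phys. 60, 042201 (2019).

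[13] P. J. Steinhardt, Nucl. Phys. B 176, 100 (1980).

[14] F. D. M. Haldane, Phys. Rev. B 25, 4925 (1982); I. Affleck, Nucl. Phys. B 265, 448 (1986).

[15] L. L. Foldy and S. A. Wouthuysen, Phys. Rev. 78, 29 (1950).

[16] R. L. Hall and H. R. Post, Proc. Phys. Soc. 90, 381 (1967).

[17] P. Calabrese, M. Collura, G. Di Giulio and S. Murciano, arXiv:2002.04367.

[18] B. C. Berndt, S. Bhargava and F. G. Garvan, Trans. Amer. Math. Soc. 347, 4163 (1995); A. Alaca, Ş. Alaca and K. S. Williams, Acta Arith. 124, 177 (2006).

[19] P. W. Anderson, Phys. Rev. Lett. 18, 1049 (1967).

[20] S. Bravyi, D. P. DiVincenzo and D. Loss, Ann. Phys. 326, 2793 (2011).
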